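# Droplet under periodic confinement: Exact soliton reentrance and the location of both transitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the ground states of a Bose-Bose mixture in a periodic slab of thickness $2L$, using the full confined Lee-Huang-Yang energy and no ansatz for the density profile. For every $L$, we prove that the ground state is exactly uniform across the slab at both small and large atom number. Below an explicit thickness it is uniform at every atom number. For large $L$ there are exactly two transitions, soliton to droplet and back, and both are of first order. The first tends to the binding threshold of the free droplet. The second occurs at $\frac{4\pi}{81}n_0(2L)^3[1-3.526\,\xi/(2L)+o(\xi/L)]$ atoms, where $n_0$ and $\xi$ are the saturation density and healing length of the liquid. The correction coefficient is obtained in closed form.

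## Introduction

A Bose-Bose mixture with weak net attraction forms a liquid, whose collapse is prevented by the Lee-Huang-Yang (LHY) energy [1]. Confinement changes this energy, and for a periodic slab the change is known exactly [2,3]. Cui and Ma [4] found that two bound states compete in such a slab: a *droplet*, modulated along the confined direction, and a *soliton*, uniform along it. By numerically minimizing over a two-parameter Gaussian family, they obtained the sequence soliton, droplet, soliton with increasing atom number.

That calculation leaves two questions.

First, is the reentrant soliton a true ground state? A Gaussian cannot describe the flat top of a large drop, and it tests only one kind of modulation. The rigorous results we know on product spaces concern nonlinearities whose highest power is attractive [5,6]. They give one uniform regime and one modulated regime, with no reentrance.

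Second, how many transitions are there, and where? Classical liquids in periodic boxes change from spheres to cylinders [7], and the capillary breakup of quantum liquid filaments has been simulated [8]. This suggests an isoperimetric mechanism. However, a sharp-interface limit shows only that a state is close to a cylinder. It gives neither exact uniformity nor a count of the transitions.

In this work we prove reentrance for every slab thickness, and we determine the whole ground-state phase diagram for thick slabs. The main step is a rigidity statement (Proposition 4): a ground state whose liquid core is wide enough at its narrowest point has no modulation at all.

## Model

We use the functional of Ref. [4]. The two species have equal masses, share one spatial mode, and have number ratio $\sqrt{a_{22}/a_{11}}$. The LHY energy is evaluated at $\delta a=0$ in the local density approximation. Set $\hbar$ and the atomic mass to one, and put

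$$\bar a=\sqrt{a_{11}a_{22}},\qquad \delta a=a_{12}+\bar a<0,\qquad S=(\sqrt{a_{11}}+\sqrt{a_{22}})^2 .$$

At total density $n$, the mean-field energy density is $-4\pi|\delta a|\bar a n^2/S$. With $\gamma=4\pi\bar an$ and $b(y)=-\ln(1-e^{-y})$, the LHY energy density of the slab is [3]

$$\frac{8\gamma^{5/2}}{15\pi^2}-\frac{2\gamma^2}{\pi^2L}\int_0^1t^2\sqrt{1-t^2}\;b(4L\sqrt\gamma\,t)\,dt .$$

We use Petrov's units [1], defined by

$$n_0=\frac{25\pi\,\delta a^2}{1024\,S^2\bar a^3},\qquad \kappa^2=\frac{3S}{2|\delta a|},\qquad \xi=\frac{\kappa}{\sqrt{4\pi\bar an_0}} .$$

The atom number $N$ is measured in units of $n_0\xi^3$. Let $\ell=2L/\xi$ and $\lambda=\kappa\ell$. On $\Omega=\mathbb R^2\times(\mathbb R/\ell\mathbb Z)$, with coordinates $(x,z)$ and $\rho=|x|$, the energy is

$$E[u]=K_\perp+K_z+\int P(|u|),\qquad K_\perp=\tfrac12\int|\nabla_xu|^2,\quad K_z=\tfrac12\int|u_z|^2 ,\tag{1}$$

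$$P(u)=-\tfrac32u^4+u^5+D(u),\qquad D(u)=-\frac{15u^4}{2\lambda}\int_0^1t^2\sqrt{1-t^2}\;b(2\lambda ut)\,dt .$$

Let $E(N)$ be the infimum of (1) over $H^1$ functions with $\int|u|^2=N$. Let $E_s(N)$ be the infimum over those independent of $z$. A minimizer for $E(N)$ is a *soliton* if $K_z=0$, and a *droplet* otherwise.

Throughout, $\kappa>0$ is fixed and $\ell\ge\ell_0$, where $\ell_0>0$ is arbitrary. The positive constants $c,C$ depend only on $\kappa$ and $\ell_0$ unless a further parameter has been fixed.

**The potential.** Differentiation gives

$$D''(u)=-\frac{15}{8\lambda^3}\int_0^1\sqrt{1-t^2}\;(y^4b)''\big|_{y=2\lambda ut}\,dt .$$

The second and third derivatives of $y^4b(y)$ are bounded and vanish at $0$. Using $b\le(e^y-1)^{-1}$, we also have

$$(y^4b)''\le\frac{(12-8y)y^2}{e^y-1}+\frac{y^4}{4\sinh^2(y/2)}\le 4.5+6 .$$

Hence

$$-C\lambda^{-3}u^2\le D\le0,\qquad D''\ge-16\lambda^{-3},\qquad |D''|\le C\lambda^{-2}u,\qquad |D'''|\le C\lambda^{-2}.\tag{2}$$

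We can also write $P=u^4g(u)$, where

$$g=-\frac32+\frac{15}{2\lambda}\int_0^1t^2\sqrt{1-t^2}\,\ln(2\sinh\lambda ut)\,dt .$$

Here $g(0^+)=-\infty$, and both $g$ and $ug'$ have positive derivative. Since $(u^2g)'=u(2g+ug')$, the function $u^2g$ has a unique minimum $\mu_0<0$, attained at a nondegenerate point $u_0$. Therefore $W_\lambda=P-\mu_0u^2\ge0$ has exactly two wells, $0$ and $u_0$, both nondegenerate. By (2), these properties are uniform in $\ell\ge\ell_0$. As $\ell\to\infty$, we have $u_0\to1$, $\mu_0\to-\frac12$, and $W_\lambda$ tends to

$$W(u)=u^2(1-u)^2(u+\tfrac12).$$

**Ground states.** Replace $u$ by $|u|$, then rearrange symmetrically in $z$ and radially in $x$. None of these steps increases $K_\perp$ or $K_z$, so for a ground state both are preserved. We may therefore assume that $u=u(\rho,z)\ge0$ is even in $z$ and nonincreasing in $\rho$ and in $|z|\le\ell/2$. The slice mass $m(z)=\int u^2d^2x$ is then nonincreasing in $|z|$, and

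$$m(z)\le N/\ell+C(NK_z)^{1/2}.\tag{3}$$

The dilation $u(x/\sqrt s,z)$ has mass $sN$ and energy

$$sE[u]-(s-1)K_\perp .\tag{4}$$

Thus $E(N)$ and $E_s(N)$ are concave. A wide uniform state of amplitude $\epsilon$ and mass $N$ has energy at most $\epsilon^2[C\ell+cNg(C\epsilon)]$, which is negative for small $\epsilon$. Hence $\mu_0N\le E\le E_s<0$, and both functions are nonincreasing.

Both infima are attained. A symmetric minimizing sequence is bounded in $H^1$, and by (3) it is bounded pointwise by a multiple of $1/\rho$. It is therefore compact in $L^3\cap L^5$, and its limit has energy at most the infimum. If the limit had smaller mass, (4) would give an energy below the infimum. So the convergence is strong in $H^1$. The same argument gives compactness of ground states as $N$ varies at fixed $\ell$.

A ground state solves $\Delta u=f(u):=P'(u)-2\mu u$. The Pohozaev identity for the dilation (4) reads $\mu N=E-K_\perp$. Consequently

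$$\mu<0,\qquad 0\le\mu-\mu_0\le\frac{E-\mu_0N}{N},\qquad E(N')\le E(N)+\mu(N'-N)\quad\text{for all }N'.\tag{5}$$

For a soliton, the last inequality also holds with $E_s$ in place of $E$.

The function $f(u)/u$ increases on $[u_0,\infty)$ and has a single zero $u_\mu$ there, with $u_\mu-u_0\le C(\mu-\mu_0)$. The maximum principle gives $u\le u_\mu\le C$, and elliptic estimates give $\|u\|_{C^2}\le C$. We fix $\eta,k>0$ so that

$$f'\ge3k^2\ \text{ on }[u_0-\eta,u_\mu]\qquad\text{whenever }\mu-\mu_0\le\eta .\tag{6}$$

Finally, $w=u_z$ and $v=-u_\rho$ satisfy

$$\Delta w=f'(u)w,\qquad \Delta v=[f'(u)+\rho^{-2}]\,v .\tag{7}$$

By the strong maximum principle, $v>0$ for $\rho>0$.

## Results

Let $\Phi(u)=\int_0^u\sqrt{2W}$. The surface tension and the Tolman length of the liquid are

$$\sigma=\Phi(1)=\frac{3(1+\sqrt3)}{35},\qquad \tau=\int_0^1\frac{u^2-\Phi(u)/\sigma}{\sqrt{2W(u)}}\,du=(\sqrt3-1)\Big(\frac{\ln3}2-\frac43\Big).$$

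To evaluate $\tau$, substitute $y=\sqrt{1+2u}$. The integrand, on $[1,\sqrt3]$, becomes

$$(\sqrt3-1)\Big[\frac1{y+1}+\frac1{y+\sqrt3}\Big]-1-\frac{5y^3-8y}{3+3\sqrt3}.$$

Let $E_3(N)\le0$ be the infimum of the energy in $\mathbb R^3$ with $D=0$, and let $N_*=\sup\{N:E_3(N)=0\}$. This binding threshold is positive and finite. Its numerical value is about $22.55$ [1].

**Theorem 1 (every thickness).** *Ground states exist for all $N$ and $\ell$. If $\ell\ge\ell_0$ and some ground state is a droplet, then*

$$c\le N\le C\ell^3\qquad\text{and}\qquad \frac{4\pi^2}{\ell^2}<2.16+\frac{16}{(\kappa\ell)^3}.$$

**Theorem 2 (thick slabs).** *For every sufficiently large $\ell$ there are $N_{c1}<N_{c2}$ with the following properties. All ground states are solitons for $N<N_{c1}$ and for $N>N_{c2}$. All are droplets for $N_{c1}<N<N_{c2}$. At $N_{c1}$ and at $N_{c2}$, ground states of both kinds exist. Moreover,*

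$$N_{c1}=N_*+O(\ell^{-2}),\qquad N_{c2}=\frac{4\pi}{81}\,\ell^3\Big[1+\frac{9\tau+7\sigma}{\ell}+o(\ell^{-1})\Big],\tag{8}$$

*where $9\tau+7\sigma\approx-3.526$. The chemical potentials of the two coexisting states differ by at least $c$ at $N_{c1}$, and by $(\frac32\sigma+o(1))/\ell$ at $N_{c2}$.*

We use the following known result [9,10].

**Isoperimetric theorem.** *Let $\nu_c=4\pi/81$. A set of volume $V$ in $\mathbb R^2\times(\mathbb R/\ell\mathbb Z)$ has perimeter at least*
$$\min\{(36\pi V^2)^{1/3},\,2(\pi\ell V)^{1/2}\}.$$
*Equality holds only for balls with $V\le\nu_c\ell^3$ and for round cylinders with $V\ge\nu_c\ell^3$.*

At $V=\nu_c\ell^3$, the ball has radius $\ell/3$ and the cylinder has radius $2\ell/9$.

### (I) Droplet solution

We first show that a droplet needs enough room and enough atoms. The use of the Poincaré inequality in $z$ follows Ref. [5].

**Lemma 1.** *A droplet satisfies $4\pi^2/\ell^2<2.16+16\lambda^{-3}$ and $\|u\|_3\ge c$. In particular $N\ge c$.*

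*Proof.* The function $w=u_z\ne0$ has zero mean in $z$. Hence $\|w\|_2\le\frac{\ell}{2\pi}\|\nabla w\|_2$. Also $\|w\|_6\le C\|\nabla w\|_2$, with a constant independent of $\ell$ by scaling. By (7), $\|\nabla w\|_2^2=-\int f'(u)w^2$. Since $\mu<0$,

$$-f'(u)<18u^2-20u^3-D''(u).$$

The maximum of $18u^2-20u^3$ is $2.16$, so (2) gives the first claim. By (2) and Hölder's inequality,

$$\|\nabla w\|_2^2\le18\|u\|_3^2\|w\|_6^2+C\lambda^{-2}\|u\|_3\|w\|_2\|w\|_6\le C(\|u\|_3^2+\|u\|_3)\|\nabla w\|_2^2 .$$

Thus $\|u\|_3\ge c$. Finally, $\|u\|_3^3\le CN$. ∎

Next we need the energy of a large drop. Define

$$F[u]=\int\tfrac12|\nabla u|^2+W(u),$$

and let $F_d(N)$ be its infimum at mass $N$ in $\mathbb R^d$. Like $E$, this function is concave. On $\Omega$, (2) gives

$$F[u]=E[u]+N/2+O(N/\ell^3).\tag{9}$$

Expansions of the following kind are known [11,12], as is the convergence to a kink on which they rest [13]. We include a proof to fix the constants.

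**Lemma 2.** *Let $d=2,3$, let $\omega=|\mathbb S^{d-1}|$, and write $N=\omega R^d/d$. As $R\to\infty$,*

$$F_d(N)=\omega\sigma R^{d-1}\Big[1-\frac{d-1}{R}\Big(\tau+\frac{2(d-1)\sigma}{3d}\Big)+o(R^{-1})\Big].\tag{10}$$

*Proof.* Let $q$ be the kink, $q'=-\sqrt{2W(q)}$ with $q(0)=\frac12$. Put

$$\alpha=\int(q^2-1_{s<0})\,ds,\qquad \beta=\int(\Phi(q)/\sigma-1_{s<0})\,ds ,$$

so that $\tau=\alpha-\beta$.

For the upper bound, take $(1+y)\,q(r-r_0)$ with $y=O(1/R)$. We have $W''(1)=3$. The term of the energy linear in $y$ is $O(yR^{d-2})$, because $q''=W'(q)$. The mass constraint and the energy are therefore

$$r_0=R(1-2y/d)-\alpha+o(1),\qquad F=\omega\sigma(r_0+\beta)^{d-1}+\tfrac32y^2N+o(R^{d-2}).\tag{11}$$

The minimum over $y$ occurs at $y=2(d-1)\sigma/(3R)$ and equals (10).

For the lower bound, take a radially decreasing minimizer $u$, which exists for large $N$ [13]. As in (5), $p=\mu+\frac12$ is $O(1/R)$, and $u\le u_\mu=1+y$ with $y=O(1/R)$. Define $r_0$ by $u(r_0)=\frac12$. Since $\int W(u)=O(R^{d-1})$, we have $r_0/R\to1$. For $r\ge R/2$, the radial equation gives

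$$\tfrac12u'^2-W(u)+pu^2=(d-1)\int_r^\infty u'(s)^2\,\frac{ds}{s}=O(1/R).$$

Hence $u(r_0+s)\to q(s)$ locally uniformly. Comparison with $\cosh kr$ in the interior, using (6), and with $e^{-cr}$ in the exterior gives

$$|u-u_\mu1_{r<r_0}|\le Ce^{-c|r-r_0|}.$$

Dominated convergence now gives the first relation in (11). The region $r<r_1:=r_0-\sqrt R$ contributes $\frac32y^2N+o(R^{d-2})$ to $\int W(u)$. The remaining region contributes at least

$$-\omega\int_{r_1}^\infty[\Phi(u)]'\,r^{d-1}dr=\omega\sigma(r_0+\beta)^{d-1}+o(R^{d-2}),$$

where we integrated by parts and used $\Phi(u_\mu)=\sigma+O(y^2)$. So the second relation in (11) holds as a lower bound. Minimizing over $y$ finishes the proof. ∎

The three-dimensional trial function decays exponentially. For $R\le0.4\ell$ it can be cut off at $|z|=\ell/2$, so (10) is also an upper bound for the infimum of $F$ on $\Omega$.

We will also use a bound for a single slice of mass $m$ and energy $e=\int_{\mathbb R^2}\frac12|\nabla_xu|^2+W(u)$. We have $u^2\le C(W+\Phi^2)$, and the Sobolev inequality gives $\|\Phi(u)\|_2\le C\|\nabla_x\Phi(u)\|_1\le Ce$. Thus $m\le C(e+e^2)$, that is,

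$$e\ge c\,h(m),\qquad h(m)=\min(m,\sqrt m).\tag{12}$$

### (II) Soliton solution

The next lemma shows that the cylinder is optimal among shapes with a wide neck, even at volumes where a ball has less area.

**Lemma 3.** *Let $r(z)$ be smooth, even and $2H$-periodic, with $\pi r_{\min}^2\ge4H^2/9$. Then the surface $\rho=r(z)$ has at least the area of the cylinder enclosing the same volume.*

*Proof.* Let $\bar r$ and $\mathrm{Var}$ be the mean and variance of $r$ in $z$. The cylinder has radius $R=(\bar r^2+\mathrm{Var})^{1/2}$. If $R\ge4H/9$, the isoperimetric theorem applies. Otherwise $RH\le\pi r_{\min}^2$.

Let $s\in[0,\Lambda]$ be arclength along the meridian over $0\le z\le H$. We must show that $\int r\,ds\ge RH$. If $\Lambda\ge\pi r_{\min}$, this is immediate. If $\Lambda<\pi r_{\min}$, Wirtinger's inequality and $ds\ge dz$ give

$$\Lambda-H=\int(1-z_s)\,ds\ge\frac12\int r_s^2\,ds\ge\frac{\pi^2}{2\Lambda^2}\min_{r_*}\int(r-r_*)^2ds\ge\frac{H\,\mathrm{Var}}{2r_{\min}^2}.$$

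Therefore

$$\int r\,ds\ge\bar rH+r_{\min}(\Lambda-H)\ge H\Big(\bar r+\frac{\mathrm{Var}}{2\bar r}\Big)\ge HR .\qquad∎$$

A uniform disk of amplitude $u_0$, with an edge of unit width, shows that

$$E(N)-\mu_0N\le C\sqrt{N\ell}\qquad\text{when }N/\ell\text{ is large}.\tag{13}$$

**Proposition 4 (rigidity).** *For each $B>0$ there is $\rho_*$, independent of $\ell\ge\ell_0$, with the following property. A ground state is a soliton if, for some $\rho_1\ge\max(\rho_*,0.21\ell)$,*

$$u(\rho_1,\ell/2)\ge u_0-\eta\qquad\text{and}\qquad N\le B\rho_1^3 .$$

*Proof.* Write $\varepsilon$ for any quantity bounded by $Ce^{-c\rho_1}$. Powers of $\ell$ and $N$ can be absorbed in $\varepsilon$. Set $\rho_0=20\rho_1/21$, so that $\rho_0\ge\ell/5$.

*Step 1: the core is exponentially flat.* By monotonicity, $u\ge u_0-\eta$ for $\rho\le\rho_1$. Hence $N\ge c\rho_1^2\ell$, and (5) and (13) give $\mu-\mu_0\le C/\rho_1$. By (6), $\Delta(u_\mu-u)\ge3k^2(u_\mu-u)$ for $\rho<\rho_1$. Comparison with $\cosh k\rho$ yields

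$$t_*:=u(\rho_0,\ell/2)\ge u_\mu-\varepsilon .$$

Thus $\tilde u=\min(u,t_*)$ differs from $u$ by at most $\varepsilon$, on a set of volume at most $CN$.

*Step 2: the modulation is exponentially small.* Let $U(\rho)$ be the decreasing, $z$-independent function equimeasurable with $\tilde u$. Put $\theta=9/10$ and stretch the $z$ axis by the factor $\theta^{-1/2}$. The half-period becomes $H=\ell/(2\sqrt\theta)$.

Since $v>0$, each level set of $\tilde u$ with $0<t<t_*$ is a smooth graph $\rho=r_t(z)\ge\ell/5$. Lemma 3 applies to it, because $\pi\theta/25>1/9$. Let $A(t)$ and $V(t)$ be its area and enclosed volume after stretching.

By the coarea formula and the Cauchy-Schwarz inequality, the Dirichlet integral of the stretched $\tilde u$ is at least $\int A^2/|V'|\,dt$. For $U$ this is an equality, with the same $V$ and no larger $A$. Undoing the stretch gives

$$K_\perp[U]\le K_\perp[\tilde u]+\theta K_z[\tilde u]\le K_\perp[u]+\theta K_z[u].$$

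The mass of $U$ is at most $N$, and $E(\cdot)$ is nonincreasing. Hence

$$E[u]\le E[U]\le E[u]-(1-\theta)K_z[u]+\varepsilon .$$

So $\|w\|_2\le\varepsilon$, and the uniform $C^2$ bound gives $\|w\|_\infty\le\varepsilon$. It follows that $f'(u)$ differs from its average over $z$ by at most $\varepsilon$.

*Step 3: the modulation vanishes.* Let $Q[\varphi]=\int|\nabla\varphi|^2+f'(u)\varphi^2$. By (7),

$$Q[\chi w]=\int|\nabla\chi|^2w^2,\qquad Q[\varphi]+\int\frac{\varphi^2}{\rho^2}=\int v^2\Big|\nabla\frac\varphi v\Big|^2\ge0.\tag{14}$$

The first identity holds for bounded Lipschitz $\chi$. The second holds for $\varphi$ compactly supported away from the axis, and the inequality extends by density to $H^1$ functions vanishing near the axis.

First take $\chi=\sinh k(\rho_1-\rho)$ for $\rho<\rho_1$, and $\chi=0$ elsewhere. By (6), $Q[\chi w]\ge2k^2\int\chi^2w^2$. Since $|\nabla\chi|^2\le k^2(1+\chi^2)$, we get $\int\chi^2w^2\le\int w^2$. Therefore

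$$\int_{\rho<\rho_0+1}w^2\le\varepsilon\int w^2.\tag{15}$$

Now let $\chi$ rise linearly from $0$ at $\rho_0$ to $1$ at $\rho_0+1$. Applied to $z$-independent $\varphi$, the inequality in (14) is a two-dimensional inequality for the averaged potential. Use it on each slice of $\chi w$, and use the Poincaré inequality in $z$. With Step 2, this gives

$$Q[\chi w]\ge\Big(\frac{4\pi^2}{\ell^2}-\frac1{\rho_0^2}-\varepsilon\Big)\int\chi^2w^2\ge\Big(\frac{14}{\ell^2}-\varepsilon\Big)(1-\varepsilon)\int w^2 .$$

On the other hand, (14) and (15) give $Q[\chi w]\le\varepsilon\int w^2$. Since $\ell\le5\rho_1$, these bounds force $w=0$ once $\rho_1$ is large. ∎

*Proof of Theorem 1.* In view of Lemma 1, it remains to treat $R:=\sqrt{N/\ell}\ge C\ell$.

For $u\le u_0-\eta/2$ we have $u^2\le CW_\lambda(u)$. By (13), this range carries mass at most $CR\ell$, which is small compared with $N=R^2\ell$. So $\{u>u_0-\eta/2\}$ has volume at least $cR^2\ell$. By monotonicity, $u(2\rho_1,0)\ge u_0-\eta/2$ for some $\rho_1=cR$.

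Suppose $u(\rho_1,\ell/2)<u_0-\eta$. Then $u$ crosses $[u_0-\eta,u_0-\eta/2]$ on every vertical line with $\rho_1<\rho<2\rho_1$. This gives

$$cR^2\le\int\sqrt{2W_\lambda(u)}\,|u_z|\le E-\mu_0N\le CR\ell ,$$

which is false when $R/\ell$ is large. Hence Proposition 4 applies, with $B$ a fixed constant. ∎

### (III) Droplet-soliton transition and coexistence

We now prove Theorem 2, so $\ell\to\infty$.

**Intermediate atom numbers.** By (9) and (12),

$$E_s+N/2\ge c\min(N,\sqrt{N\ell})-CN/\ell^3 .$$

For $1\le N\le\nu_c\ell^3$, a spherical trial state gives $E+N/2\le CN^{2/3}$. We can therefore fix a large $M>N_*$ and a small $\nu_1>0$ so that

$$E(N)<E_s(N)\qquad\text{for }M\le N\le\nu_1\ell^3.\tag{16}$$

**The first transition.** The two-dimensional Gagliardo-Nirenberg inequality reads

$$\int u^4\,d^2x\le C\,m(z)\int|\nabla_xu|^2d^2x .\tag{17}$$

A uniform state with $N\le2M$ has $m=O(1/\ell)$, so (2) and (17) give $E_s(N)\ge-C/\ell^3$. By concavity, all slopes of $E_s$ on $(0,M]$ lie in $[-C/\ell^3,0]$.

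For a droplet with $N\le M$, we have $K_z\le|\mu_0|N$. Lemma 1, (3) and (17) give

$$c\le\Big(\int u^3\Big)^2\le N\int u^4\le CK_\perp .$$

Hence $\mu=(E-K_\perp)/N\le-c$. By (5), a droplet ground state at $N$ then implies $E(N')<E_s(N')$ for all $N'\in(N,M]$.

Define $N_{c1}$ as the infimum of the atom numbers that admit a droplet. It lies in $[c,M)$ by Lemma 1 and (16). Below it all ground states are solitons, and on $(N_{c1},M]$ all are droplets.

By continuity, $E=E_s$ at $N_{c1}$, so a soliton is a ground state there. By compactness there is also a ground state with $\mu\le-c$, which cannot be a soliton. This proves coexistence and the jump of $\mu$.

To locate $N_{c1}$, take a smooth cutoff $0\le\chi(z)\le1$, equal to $1$ for $|z|\le\ell/4$ and supported in $|z|<\ell/2$, with $|\chi''|\le C/\ell^2$. Let $u$ be symmetric with mass at most $M$, on either $\Omega$ or $\mathbb R^3$. With $D$ omitted, replacing $u$ by $\chi u$ lowers the energy by at least

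$$\int\Big[\tfrac12(1-\chi^2)|\nabla u|^2-\tfrac32(1-\chi^4)u^4+\tfrac12\chi\chi''u^2\Big].$$

This is at least $-C/\ell^2$. Indeed, $1-\chi^4\le2(1-\chi^2)$, and (17) applies with $m(z)\le2M/\ell$ wherever $\chi\ne1$. The function $\chi u$ is admissible in both spaces, and both infima are nonincreasing in $N$. With (2) we obtain

$$|E(N)-E_3(N)|\le C/\ell^2\qquad(N\le M).\tag{18}$$

A radial state in $\mathbb R^3$ with negative energy and mass at most $M$ has $K_\perp\ge c$, because $\int u^4\le CN^{1/2}\|\nabla u\|_2^3$. Dilating such states with mass just above $N_*$ gives $E_3(N)\le-c(N-N_*)$ on $[N_*,M]$.

If $N_{c1}>N_*$, then (18) gives
$$-C/\ell^3\le E(N_{c1})\le-c(N_{c1}-N_*)+C/\ell^2 .$$
If $N_{c1}<N_*$, then (18) and (5) give
$$-C/\ell^2\le E(N_*)\le-c(N_*-N_{c1}).$$
In both cases $N_{c1}=N_*+O(\ell^{-2})$.

**The second transition.** We first identify the shape of large ground states by the Modica-Mortola method [14].

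**Lemma 5.** *Let $\ell\to\infty$ and $N/\ell^3\to\nu\in(0,\infty)$. Along a subsequence, $u(\ell\,\cdot)$ converges in $L^2$ to the indicator of a set of volume $\nu$, and one of two cases holds.*

*(a) The set is a ball of radius $\hat R$, and $\nu\le\nu_c$. Then $K_z\ge c\ell^2$ and $\ell(\mu+\frac12)\to2\sigma/\hat R$.*

*(b) The set is a cylinder of radius $\hat R$, and $\nu\ge\nu_c$. Then $u$ is exactly a soliton for large $\ell$, and $\ell(\mu+\frac12)\to\sigma/\hat R$.*

*Proof.* Let $I$ be the least perimeter at volume $\nu$ and period $1$. By (9) and the trial states of Lemma 2,

$$\int|\nabla\Phi(u)|\le F[u]\le(\sigma I+o(1))\ell^2 .$$

No mass escapes. The region $\{u\le\frac12\}$ carries mass $O(\ell^2)$. Also,

$$\int\Phi(u(x,0))\,d^2x\le\ell^{-1}\int\Phi(u)+\int|\partial_z\Phi(u)|\le C\ell^2 ,$$

so $\{u>\frac12\}\subset\{\rho\le C\ell\}$. Compactness in $BV$ gives a limit set $\Sigma$ with volume $\nu$ and perimeter at most $I$. By the isoperimetric theorem, $\Sigma$ is a ball or a cylinder.

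Let $\mathbf n$ be the normal to $\partial\Sigma$. For $s,t>0$, the arithmetic-geometric mean inequality and lower semicontinuity give

$$\liminf\ \ell^{-2}\Big(K_\perp+sK_z+t\int W(u)\Big)\ge\sigma\sqrt t\int_{\partial\Sigma}\sqrt{|\mathbf n_\perp|^2+s\,\mathbf n_z^2}\,.$$

Along a further subsequence, the left side is an affine function of $(s,t)$. Equality holds at $(1,1)$, so the derivatives of the two sides agree there:

$$\ell^{-2}K_z\to\frac\sigma2\int_{\partial\Sigma}\mathbf n_z^2,\qquad \ell^{-2}\int W(u)\to\frac{\sigma I}2 .$$

The limits of $\mu$ now follow from $N(\mu+\frac12)=K_z+\int W(u)+O(1)$.

For the cylinder, $\hat R\ge2/9>0.22$. Convergence and monotonicity give $\liminf u(0.22\ell,0)\ge1$. If $u(0.21\ell,\ell/2)<u_0-\eta$, the vertical lines with $0.21\ell<\rho<0.22\ell$ give $\int|\partial_z\Phi(u)|\ge c\ell^2$. This is impossible, because

$$\int|\partial_z\Phi(u)|\le2\Big(K_z\int W(u)\Big)^{1/2}=o(\ell^2).$$

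So Proposition 4 applies with $\rho_1=0.21\ell$. ∎

Fix $\nu_-<\nu_c<\nu_+$ and let $J=[\nu_-\ell^3,\nu_+\ell^3]$. For large $\ell$, Lemma 5 and (16) show that all ground states between $M$ and $\nu_-\ell^3$ are droplets. Lemma 5 and Theorem 1 show that all ground states above $\nu_+\ell^3$ are solitons. It remains to exclude multiple crossings inside $J$.

By (9) and Lemma 2, the concave functions $\ell^{-2}[E_s(\nu\ell^3)+\nu\ell^3/2]$ converge to $2\sigma\sqrt{\pi\nu}$. Their slopes therefore converge locally uniformly, and the limiting slope at $\nu_c$ is $9\sigma/2$. For droplets, Lemma 5(a) gives the larger value $6\sigma$ at $\nu_c$.

Choose $\nu_\pm$ close to $\nu_c$. Then, for large $\ell$, the chemical potential of every droplet in $J$ exceeds every slope of $E_s$ in $J$. By (5), a droplet at $N\in J$ implies $E(N')<E_s(N')$ for all $N'<N$ in $J$.

Define $N_{c2}$ as the supremum of the atom numbers that admit a droplet. We have shown that it is the only transition above $N_{c1}$, and that $N_{c2}/\ell^3\to\nu_c$. A soliton is a ground state at $N_{c2}$ by continuity. A droplet is one by compactness, since the bound $K_z\ge c\ell^2$ passes to the limit. By Lemma 5, their chemical potentials differ by $(6-\frac92+o(1))\sigma/\ell$.

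To obtain the correction in (8), we must show that the droplet gains nothing of order $\ell$ from its periodic images.

**Lemma 6.** *A droplet ground state with $N/\ell^3\to\nu_c$ satisfies $F[u]\ge F_3(N)-C$.*

*Proof.* The limiting ball has radius $1/3$. By Lemma 5 and monotonicity, $m(0.4\ell)=o(\ell^2)$. Put $Y(z)=\int_z^{\ell/2}h(m)\,dz'$, so that $Y(0.4\ell)=o(\ell^2)$.

Fix a small $\epsilon>0$. We claim that some $z_0\in[0.4\ell,0.45\ell]$ satisfies

$$m(z_0)\le1+\epsilon Y(z_0).\tag{19}$$

Otherwise $-Y'=\sqrt m>\sqrt{1+\epsilon Y}$ on this interval. Then $\sqrt{1+\epsilon Y}$, which starts at $o(\ell)$, would decrease by at least $\epsilon\ell/40$. This is impossible.

Let $\chi$ equal $1$ for $|z|\le z_0$ and fall linearly to $0$ at $|z|=z_0+1$. Regard $\chi u$ as a function on $\mathbb R^3$. In the two unit layers, the cutoff adds at most $Cm(z_0)$ to $F$. This follows from $W(\chi u)\le Cu^2$ and from the monotonicity of $m$, which controls $\int\chi\chi'uu_z=\frac12\int\chi\chi'm'\,dz$. Beyond these layers, (12) shows that the cutoff removes at least $c[Y(z_0)-m(z_0)]$. Thus

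$$F[u]\ge F[\chi u]+cY(z_0)-Cm(z_0).$$

The lost mass is at most $2\int_{z_0}^{\ell/2}m\le o(\ell)\,Y(z_0)$. Since $F_3$ is concave and $F_3(N)/N\le C/\ell$,

$$F[\chi u]\ge F_3(N)-o(1)\,Y(z_0).$$

For small $\epsilon$, the claim follows from (19). ∎

At $N=N_{c2}$ the droplet and the soliton have equal energy. By (9), Lemma 6 and the upper bound noted after Lemma 2,

$$\ell F_2(N/\ell)=F_3(N)+o(\ell).$$

Write $N=\nu_c\ell^3(1+\zeta)$ with $\zeta\to0$. Insert (10), with radii $(1+o(1))\ell/3$ and $(1+o(1))2\ell/9$ in the correction terms. This gives

$$(1+\zeta)^{1/6}\Big[1-\frac3\ell\Big(2\tau+\frac{8\sigma}9\Big)+\frac9{2\ell}\Big(\tau+\frac\sigma3\Big)\Big]=1+o(\ell^{-1}).$$

Hence $\zeta=(9\tau+7\sigma)/\ell+o(\ell^{-1})$, and Theorem 2 is proved. ∎

### (IV) Phase diagram

In physical units, the droplet window of a thick slab extends from about $22.55\,n_0\xi^3$ atoms to

$$\frac{32\pi}{81}\,n_0L^3\Big[1-1.763\,\frac\xi L+o(\xi/L)\Big]\tag{20}$$

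atoms. The lower edge saturates, while the upper edge grows as $L^3$. At the upper edge, the droplet diameter tends to two thirds of the period. Reentrance thus occurs before the drop touches its images, because the cylinder already has less surface.

The $^{39}$K mixture of Ref. [4] has $a_{22}=35a_B$, $a_{12}=-53a_B$ and $\delta a=-5a_B$. These values give $n_0\approx3.02\times10^{15}\,\mathrm{cm}^{-3}$, $\xi\approx0.783\,\mu$m and $\kappa\approx7.68$.

Theorem 1 then excludes droplet ground states at every atom number for $\bar a/2\le L\le1.67\,\mu$m. This is consistent with the Gaussian calculation, which found none below $2.6\,\mu$m.

At $L=3.5\,\mu$m, where $\ell\approx8.9$, the atom numbers compare as follows.

| | First transition | Second transition |
|---|---|---|
| Gaussian ansatz [4] | $3.48\times10^4$ | $10.66\times10^4$ |
| Eq. (8), leading term | $3.3\times10^4$ | $16.1\times10^4$ |
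| Eq. (8), with the $1/\ell$ term | $3.3\times10^4$ | $9.7\times10^4$ |

The curvature and compressibility correction is substantial at this thickness. The comparison is only indicative, since we have not shown that $\ell\approx8.9$ lies in the range of Theorem 2.

## Discussion

The soliton reentrance proposed in Ref. [4] is an exact property of the functional (1): at large atom number the ground state is uniform across the slab, whatever the thickness. For thick slabs the droplet phase is a single interval, bounded by two first-order transitions. The existence of a soliton at arbitrarily small $N$ comes from the logarithm in the confined LHY energy. The second transition is governed by surface tension, and the confinement correction to the LHY energy does not affect the two terms in (20).

Our results concern the single-mode, local-density functional, and we do not derive it from the many-body Hamiltonian. The thickness beyond which Theorem 2 holds is not explicit. At moderate $\ell$, Theorem 1 confines the droplet phase to a bounded window but does not count the transitions or give their order. In particular, the continuous transitions reported in Ref. [4] for $2.6<L<3\,\mu$m are not covered. We have also treated only ground states, so the limits of metastability remain to be determined.
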